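\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\begin{document}
\title{Naked singularities arbitrarily close to\\ homogeneous perfect fluid collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the covered singularity of homogeneous collapse survives small changes of the initial data when the matter obeys a fixed equation of state. For the Einstein--Euler equations with $p=k\rho$ and $0<k\le10^{-3}$, we prove that it does not. The collapsing Friedmann data are a limit, in the H\"older class $C^\alpha$ for every $\alpha<2/(1+3k)$, of data that form a strong, locally naked singularity. The perturbations vanish inside the past sound cone of the singularity. For such perturbations the exponent is sharp: with any higher regularity the singularity stays covered. For small $k$ the instability also holds for smoothed Oppenheimer--Snyder--Datt stars that initially contain no trapped spheres.
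\end{abstract}

\section{Introduction}

Much of our picture of black hole formation goes back to one exact solution, the homogeneous dust ball of Oppenheimer \& Snyder (1939) and Datt (1938), hereafter OSD. Its trapped surfaces appear first, and no light leaves its singularity. Cosmic censorship (Penrose 1969) proposes that realistic collapse ends in much the same way. How little must the OSD model be changed to give a different ending?

For dust, an arbitrarily small central density excess makes the singularity locally naked (Eardley \& Smarr 1979; Christodoulou 1984; see Smith 2026 for a recent account). Joshi (2011), following Joshi \& Malafarina (2011), reached the same conclusion for a small tangential stress. The argument was extended to isotropic pressures by Joshi \& Malafarina (2013) and by Satin, Malafarina \& Joshi (2016). In these models with pressure, a metric function or the mass function is prescribed throughout the collapse, and the stress is read off from the field equations. No equation of state is imposed, and the perturbation acts at all times.

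With the law $p=k\rho$ only the initial data are at our disposal, and the pressure resists any density excess we introduce. Self-similar naked singularities for this law were found numerically by Ori \& Piran (1990). Their existence for sufficiently small $k$ was proved by Guo, Had\v zi\'c \& Jang (2023), and Li, Li \& Zhu (2026) showed that rough gravitational perturbations can cover them. These solutions are not obtained as perturbations of homogeneous collapse. To our knowledge it has not been shown that homogeneous collapse with this law is a limit of collapses to a naked singularity. We prove this here, and find the exact regularity at which our mechanism stops.

Several ingredients have precedents. Whitworth \& Summers (1985) and Ori \& Piran (1990) described families of self-similar flows that cross a sonic point with finite differentiability, and our profiles are of that kind. The growth of a gradient along the sound cone is the kink mode studied by Harada (2001). H\"older thresholds across a past light cone are known for scalar field naked singularities (Singh 2024; Singh \& Zheng 2026). Moving slowly through a family of stationary states is an idea from control theory (Coron \& Tr\'elat 2004).

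Section 2 states the results. Section 3 solves the field equations near the past sound cone. Section 4 constructs a family of self-similar solutions that joins the Friedmann solution to naked singularities. Section 5 builds one collapse that passes through this family, and proves the theorems. Open questions are listed in the last section.

\section{Can a fixed pressure law uncover the singularity?}

All spacetimes are spherically symmetric, with area radius $R$, and Newton's constant and the speed of light equal one. For $0<k<1/3$ put
\[
c=\sqrt k,\qquad q=\frac2{1+3k},\qquad \gamma=q-1\in(0,1),\qquad \nu=q+1 .
\]
Initial data on a slice orthogonal to the flow consist of the density $\rho(R)>0$ and the rate $U(R)$ at which $R$ changes in proper time. The constraints give $m=\int_0^R4\pi\rho R^2dR$ and the metric $dR^2/\Gamma^2+R^2d\Omega^2$, where $\Gamma=(1+U^2-2m/R)^{1/2}>0$.

In the solutions we consider, $R,U,\Gamma,\rho$ are $C^1$. There are thus no shocks or shell crossings, and the curvature is continuous. We use the standard theory of local existence, uniqueness and continuous dependence for hyperbolic systems in one space dimension (Courant \& Lax 1949; Hartman \& Wintner 1952). For $1<\alpha<2$, $C^\alpha$ means $C^{1,\alpha-1}$.

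Homogeneous collapse is described by the Friedmann solution
\begin{equation}\label{F}
ds^2=|\eta|^{2q}(-d\eta^2+dr^2+r^2d\Omega^2),\qquad \eta<0 .
\end{equation}
Its data at $\eta=-1$ are $\rho=3q^2/8\pi$ and $U=-qR$. For $k=0$ it is the marginally bound OSD interior. Let $O$ be the singular end of the central world line. The past sound cone of $O$ meets the initial slice at $R=c$, and its past light cone meets it at $R=1$.

We call $O$ \emph{covered} if the supremum of $R$ on an outgoing light cone from the centre tends to zero as the vertex approaches $O$. We call it \emph{locally naked} if an outgoing radial light ray has its past end at $O$, with $R$ increasing from zero, and the solution is regular on an initial segment of this ray and in the whole causal past of that segment, back to the data.

\begin{theorem}
Let $0<k\le10^{-3}$ and $R_b>1$. There are data $(\rho_j,U_j)$ on $[0,R_b]$ with the following properties.
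\begin{enumerate}
\item[(i)] They equal the Friedmann data for $R\le c$ and are smooth for $R\neq c$.
\item[(ii)] They are bounded in $C^q$. They converge to the Friedmann data in $C^\alpha$ for every $\alpha<q$, and smoothly away from $R=c$.
\item[(iii)] For each $j$ the singularity $O$ is locally naked. On the emerging ray, near $O$, we have $2m/R\le0.07$. Moreover $s^2\,{\rm Ric}(\ell,\ell)$ is a positive constant there, where $s$ is the affine parameter measured from $O$ and $\ell=d/ds$.
\end{enumerate}
\end{theorem}

The last property is the strong curvature condition of Clarke \& Kr\'olak (1985). Letting $k\to0$ as well, we see that the OSD interior data are a limit of perfect fluid data with naked singularities, in $C^\alpha$ for every $\alpha<2$.

The exponent $q$ cannot be raised. The next result needs no smallness assumption. It concerns the solution near $O$, which depends only on the data up to slightly beyond $R=c$.

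\begin{theorem}
Let $0<k<1/3$. Consider $C^1$ data that equal the Friedmann data for $R\le c$, and for which the finite limit
\[
B=\lim_{R\downarrow c}\,(R-c)^{-\gamma}\Big[U'+q-\frac{c\,\Gamma\rho'}{(1+k)\rho}\Big]
\]
exists.
\begin{enumerate}
\item[(a)] If $B=0$, then $O$ is covered. In particular this holds for all such data of class $C^\alpha$ with $\alpha>q$.
\item[(b)] If $k\le10^{-3}$, there is $B_0(k)>0$ such that, for $B\ge B_0$, all sufficiently late light cones from the centre reach one fixed positive radius without being trapped.
\end{enumerate}
\end{theorem}

The ball in Theorem 1 contains trapped spheres, as the Friedmann ball of the same size does. One may instead start from an untrapped star.

\begin{corollary}
Take smooth data on $[0,\infty)$ with finite total mass, $U=-(2m/R)^{1/2}$ and $2m/R<1$. Let $\rho$ be positive, non-increasing, and constant on some interval $[0,R_s]$. For all sufficiently small $k>0$ and every $\alpha<q$, these data are a $C^\alpha$ limit of data whose evolution with $p=k\rho$ forms a locally naked singularity. The functions $\rho$ and $U$ are changed only in $R\le R_s$.
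\end{corollary}

\section{The field equations along the sound cones}

Write the metric in comoving form,
\[
ds^2=-e^{2\sigma}dt^2+e^{2\psi}dr^2+R^2d\Omega^2 .
\]
Set $D_t=e^{-\sigma}\partial_t$, $D_r=e^{-\psi}\partial_r$, $J=D_r\sigma$ and $K=D_t\psi$, so that $[D_t,D_r]=JD_t-KD_r$. Also put
\[
U=D_tR,\qquad \Gamma=D_rR,\qquad H=U/R,\qquad 2m/R=1+U^2-\Gamma^2,
\]
and $M=m/R^2+4\pi k\rho R$, $\tilde M=m/R^2-4\pi\rho R$. The Einstein--Euler equations (Misner \& Sharp 1964) are
\begin{equation}\label{first}
\begin{gathered}
D_tU=\Gamma J-M,\quad D_rU=\Gamma K,\quad D_t\Gamma=UJ,\quad D_r\Gamma=UK+\tilde M,\\
D_t\ln\rho=-(1+k)(K+2H),\qquad D_r\ln\rho=-(1+k)J/k,
\end{gathered}
\end{equation}
together with
\begin{equation}\label{second}
\begin{aligned}
D_tK-D_rJ&=G_1:=J^2-K^2+2m/R^3-4\pi(1+k)\rho,\\
D_tJ-kD_rK&=G_2:=2k\Gamma(K-H)/R+J\,[(k-1)K+2kH].
\end{aligned}
\end{equation}
Equations (\ref{second}) are exactly the integrability conditions of (\ref{first}). Indeed, the commutator applied to $R$ gives an identity. Applied to $U$ and $\Gamma$ it gives the first line of (\ref{second}), multiplied by $\Gamma$ and $U$ respectively. Applied to $\ln\rho$ it gives the second line. We also have $D_tm=-4\pi k\rho R^2U$ and $D_rm=4\pi\rho R^2\Gamma$.

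With $L_\pm=D_t\pm cD_r$ and $Q_\pm=K\pm J/c$ the system becomes
\begin{gather}
\begin{gathered}
L_\pm R=U\pm c\Gamma,\qquad L_\pm U=\pm c\Gamma Q_\pm-M,\\
L_\pm\Gamma=\pm c(UQ_\pm+\tilde M),\qquad L_\pm\ln\rho=-(1+k)(Q_\pm+2H),
\end{gathered}\label{null1}\\
L_\mp Q_\pm=G_1\pm G_2/c .\label{null2}
\end{gather}
Choose coordinates along the sound rays, with $\partial_v=aL_+$, $\partial_u=bL_-$ and $a,b>0$. The condition $[\partial_u,\partial_v]=0$ reads
\begin{equation}\label{ab}
L_-\ln a=K-cJ,\qquad L_+\ln b=K+cJ .
\end{equation}
In these coordinates the system is semilinear. For (\ref{F}) we take $\eta=u+v$ and $r=c(v-u)$, so that $a=b=|\eta|^q$. The past sound cone of $O$ is then $v=0$. We always keep the Friedmann solution in $v\le0$.

It suffices to solve (\ref{null2}), (\ref{ab}) and the upper-sign equations in (\ref{null1}), with Friedmann values on $v=0$. To see this, let $\mathcal C$ be the vector of defects in the four lower-sign equations, multiplied by $b$. The upper-sign right-hand sides do not contain $Q_-$, and the lower-sign ones do not contain $Q_+$. Hence the equations already imposed determine $\partial_v\mathcal C$. The terms free of $\mathcal C$ are the integrability conditions, and they cancel. So $\mathcal C$ satisfies a linear homogeneous equation in $v$, and it vanishes because it vanishes at $v=0$. This argument applies to continuous solutions too: the variables transported in $v$ solve an ordinary differential equation whose coefficients are $C^1$ in $u$.

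We now remove the scale. Put $\tau=-u>0$, $z=v/\tau$, and
\begin{gather*}
\Phi=(\tau^{-\nu}R,\ U,\ \Gamma,\ \tau^{2\nu}\rho,\ \tau^\nu Q_-,\ \tau^{-q}b),\\
\hat a=\tau^{-q}a,\qquad w=\tau^\nu Q_++q .
\end{gather*}
On the cone, $\Phi=\Phi_*=(c,-qc,1,3q^2/8\pi,-q,1)$, $\hat a=1$ and $w=0$. Substituting $\Phi=\Phi_*$, with $w$ and $\hat a$ left arbitrary, into the right-hand sides of the two $u$-equations gives
\[
\tau\partial_uw=\gamma w-\tfrac12(1-k)w^2,\qquad \tau\partial_u\ln\hat a=\tfrac12(1-k)w .
\]
These become linear in the variables $\Psi=(y_1,y_2)$, where
\[
y_1=\hat aw,\qquad y_2=\hat a-1-\frac{1-k}{2\gamma}\,y_1 .
\]
The full system therefore has the form
\begin{equation}\label{sys}
\tau\partial_v\Phi=f(\Phi,\Psi),\quad
\tau\partial_uy_1=\gamma y_1+g_1(\Phi,\Psi),\quad
\tau\partial_uy_2=g_2(\Phi,\Psi).
\end{equation}
Here $f$ and $g_i$ are smooth wherever $R,\rho,a,b>0$, and $g_i(\Phi_*,\Psi)=0$.

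Given a function $A(v)$ and $\tau_0\in\{1,\infty\}$, we solve
\begin{equation}\label{int}
\begin{gathered}
\Phi=\Phi_*+\frac1\tau\int_0^vf\,dv',\qquad
y_2=\int_\tau^{\tau_0}g_2\,\frac{d\tau'}{\tau'},\\
y_1=A(v)z^\gamma+\int_\tau^{\tau_0}\Big(\frac{\tau'}\tau\Big)^\gamma g_1\,\frac{d\tau'}{\tau'} .
\end{gathered}
\end{equation}
The first integral is at fixed $\tau$ and the other two are at fixed $v$. Thus $A$ is the amplitude of an ingoing sound wave, given either on $\tau=1$ or in the infinite past. Let $\beta=(1+\gamma)/2$ and $|(\Phi,\Psi)|_z=z^{-\beta}|\Phi|+z^{-\gamma}(|y_1|+|y_2|)$.

\begin{lemma}
For each $\bar A>0$ there is $\delta>0$ such that the following holds. If $A$ is continuous and $|A|\le\bar A$, then (\ref{int}) has a unique continuous solution on $0<z\le\delta$, $\tau\le\tau_0$ with $|(\Phi-\Phi_*,\Psi)|_z\le\bar A+1$. It depends smoothly on $A$, and it satisfies $\Phi-\Phi_*=O(z)$ and $y_1=Az^\gamma+O(z^\beta)$. The differences between two such solutions obey
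\begin{equation}\label{lip}
\sup\varpi^{-1}|(\Delta\Phi,\Delta\Psi)|_z\le2\sup\varpi^{-1}|\Delta A| ,
\end{equation}
where $\varpi=1$ or $\varpi=(v/v_*)^{1/2}+(v_*/v)^{1/2}$, for any $v_*>0$. Both suprema may be restricted to $v\le v_1$.
\end{lemma}

\begin{proof}
For small $\delta$, on the stated ball we have $|f|\le C$ and $|g_i|\le Cz^\beta$, and
\[
|\Delta f|\le C(|\Delta\Phi|+|\Delta\Psi|),\qquad |\Delta g_i|\le C(|\Delta\Phi|+z^\beta|\Delta\Psi|).
\]
Moreover
\[
\int_\tau^\infty\Big(\frac{\tau'}\tau\Big)^\gamma\Big(\frac v{\tau'}\Big)^\beta\frac{d\tau'}{\tau'}=\frac{z^\beta}{\beta-\gamma},
\qquad \int_0^v\varpi\,dv'\le2v\varpi(v).
\]
So the integral terms in (\ref{int}) have norm at most $C\delta^{(1-\gamma)/2}$. Their Lipschitz constant has the same bound, with or without the weight $\varpi$. They involve only values $v'\le v$. Take $\delta$ so that this bound is below $1/2$. The contraction principle and the implicit function theorem give all the claims.
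\end{proof}

Away from the cone we only need continuous dependence. In the coordinates $\ln v$ and $-\ln\tau$, (\ref{sys}) is a diagonal semilinear system, and the line $z=\delta$ is not characteristic. Picard iteration and Gronwall's inequality give the following standard fact.

\begin{lemma}
Suppose a solution is given on a triangle $\{\tau\ge\tau_*,\ v\le v_*,\ z\ge\delta\}$. All data on the side $z=\delta$ that are uniformly close enough to its data generate a solution on the whole triangle. The dependence is Lipschitz in the supremum norm, and smooth data give smooth solutions. The constants are invariant under $(\tau,v)\mapsto(\lambda\tau,\lambda v)$ and are uniform over compact families.
\end{lemma}

Finally, we record the paths of light rays. Put
\[
\kappa=\frac{va}{\tau b},\qquad \kappa_0=\frac{1-c}{1+c}.
\]
Outgoing light rays, slices orthogonal to the flow, and ingoing light rays have $d\tau/dv$ equal to $\kappa_0a/b$, $a/b$ and $a/(\kappa_0b)$ respectively. Hence
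\begin{equation}\label{rays}
\frac{d\ln z}{d\ln v}=1-\kappa\kappa_0\ \ \text{(outgoing)},\qquad
\frac{d\ln z}{d\ln v}=1-\frac\kappa{\kappa_0}\ \ \text{(ingoing)}.
\end{equation}
The coordinate $v$ increases to the future along outgoing rays, and to the past along ingoing ones.

\section{Self-similar profiles and their Cauchy horizons}

Take $\tau_0=\infty$ and $A$ constant. By uniqueness the solution depends only on $z$. We continue it in $z$ as a solution of an ordinary differential equation and call it $S_A$. It depends smoothly on $A$. The Friedmann solution has $\Phi-\Phi_*=O(z)$ and $\Psi=O(z)$, so it is $S_0$, and there $\kappa=z$.

The homothetic vector field of $S_A$ is
\[
Z=\frac{u\partial_u+v\partial_v}\nu=TD_t+PD_r,\qquad
T=\frac{va-\tau b}\nu,\quad P=\frac{c(va+\tau b)}\nu .
\]
Put $V=-P/T=c(1+\kappa)/(1-\kappa)$. This equals $c$ on the sound cone, and it equals $r/|\eta|$ for $S_0$. The condition $T=P$ means $\kappa\kappa_0=1$. Where it holds, the line of constant $z$ is an outgoing light ray from $O$.

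\begin{proposition}
Let $0<k\le10^{-3}$.
\begin{enumerate}
\item[(a)] For every $A\ge0$, $S_A$ extends until $V$ takes any prescribed finite value, with $dV/dz>0$.
\item[(b)] There is $A_0>0$ such that, for $A\ge A_0$, $S_A$ extends through $T=0$ to a value $z_+$ at which $T>P$. Throughout this range $2m/R\le0.07$.
\end{enumerate}
\end{proposition}

\begin{proof}
Introduce the functions of $z$
\begin{gather*}
x=T/R,\qquad \xi=xU,\qquad \mu=m/R,\qquad \omega=4\pi\rho R^2,\\
h=(1+k)\xi,\qquad \theta=(1+k)^2\omega x^2,\qquad \Pi=1-k/V^2,\qquad E=PJ/\hat k,
\end{gather*}
where $\hat k=k/(1+k)$. The relations $ZR=R$, $Zm=m$, $Z\rho=-2\rho$ and $ZU=0$ give in turn, for $\xi<1$,
\begin{equation}\label{alg}
\begin{gathered}
P\Gamma=(1-\xi)R,\qquad \mu=(1-h)\omega,\\
(1+k)TK=2-2h-E,\qquad \Pi E=2-2h-\theta .
\end{gathered}
\end{equation}
From $[Z,D_t]=-D_t$ we get $D_tT=1-\hat kE$ and $D_tP=PK$. For $T<0$ let a dot denote $-(1+k)TD_t$, which is a positive multiple of $d/dz$. Then
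\begin{equation}\label{ode}
\begin{aligned}
\dot h&=(1+k-h)(2-3h)-(1+k)(1-h)E,\\
\dot\theta&=-(1-k)\theta E,\\
\dot V/V&=2h-1+k+(1-k)E,\\
\dot\mu/\mu&=h(1+k-h)/(1-h).
\end{aligned}
\end{equation}

These variables control the whole profile. Suppose that $x,U,\omega,P/R,\Gamma$ are bounded, and that $\omega,P/R,\Gamma,\Pi$ are bounded away from zero. Then (\ref{alg}) and $ZU=0$ bound $RJ$ and $RK$. The quantities $va/R$ and $\tau b/R$ equal $\nu(P/c\pm T)/2R$, so they are bounded above and away from zero. Hence $RD_t\ln z$ and $RD_t\ln(\tau^{-\nu}R)$ are bounded. While these bounds hold, the profile cannot end at a finite value of the flow parameter of $RD_t$.

\medskip\noindent\emph{Step 1: an invariant region.}
Part (a) is explicit for $A=0$, so let $A>0$. As $z\to0$, Lemma 1 gives $h,\theta\to2/3$, $\Pi\sim4z$ and
\begin{equation}\label{start}
E\,\Pi^{-\gamma}\to\frac{(1+k)A}{2\nu\,4^\gamma}.
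\end{equation}
Also $\dot\Pi\to2(1/3+k)$, so the sonic point lies at a finite value of the dotted time. Integrating (\ref{ode}) from there gives
\[
\tfrac23-h\sim\tfrac13(1+k)\textstyle\int E,\qquad \tfrac23-\theta\sim\tfrac23(1-k)\int E .
\]
The orbit therefore enters the region
\begin{equation}\label{region}
0<\theta<h<2/3,\qquad V>c .
\end{equation}

In this region $E\ge2-2h-\theta>0$, $U<0$ and $J>0$. So $\Gamma>0$ decreases from $1$, and $\mu$ increases from $q^2k/2>k$. Further,
\begin{equation}\label{Vgrow}
\dot V/V\ge1-k+2kh-(1-k)\theta\ge(1-k)/3 .
\end{equation}
The function $\theta$ decreases and cannot vanish in finite time. On $h=2/3$ we have $\dot h<0$. On $h=\theta$ we have
\[
\dot h-\dot\theta=E\,[\,\theta-(1+k-h)k/V^2\,]>0,
\]
because by (\ref{alg})
\[
\theta V^2=\frac{\mu(1+k-h)^2}{(1-h)\Gamma^2}>k(1+k-h).
\]
Thus the orbit stays in (\ref{region}). On finite intervals of dotted time away from the sonic point, $\theta$, $\mu$ and $V$ are bounded above and away from zero, and the bounds required for continuation follow. With (\ref{Vgrow}) this proves (a).

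\medskip\noindent\emph{Step 2: large amplitudes.}
Put $E_2=(1-3k)/[3(1-k)]>0.33$. Differentiate $\Pi E=2-2h-\theta$, using $\dot\Pi=2(1-\Pi)\dot V/V$. In (\ref{region}) we have $0<2-3h<\Pi E$ and $\theta>2/3-\Pi E$. These give
\begin{align}
\Pi\dot E/E&>(1-k)\theta-2kh+2(1-\Pi)\,[2-3h-(1-k)E]\notag\\
&>2(1-k)(E_2-E).\label{ric}
\end{align}
Also $0<\dot\Pi\le2(1-k)(E+E_2/\gamma)$. So, while $E<E_2$,
\[
\Pi\frac{dE}{d\Pi}\ge\frac{E(E_2-E)}{E+E_2/\gamma}.
\]
Equivalently, $E(E_2-E)^{-1-\gamma}\Pi^{-\gamma}$ is non-decreasing. By (\ref{start}) its initial value is a positive multiple of $A$.

Fix any $\Pi_1\in(0,1)$. For all sufficiently large $A$, it follows that $E$ reaches $0.33$ before $\Pi$ reaches $\Pi_1$. By (\ref{ric}) it never falls below $0.33$ afterwards.

\medskip\noindent\emph{Step 3: a bound on the mass.}
We have $\dot\mu/\mu\le(1+3k)h$. By (\ref{Vgrow}) we can choose $\Pi_1$, independently of $A$, so that $\ln\mu$ grows by at most $0.01$ while $\Pi\le\Pi_1$. Choose $A_0$ by Step 2 for this $\Pi_1$, and let $A\ge A_0$.

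Since $\Gamma<1$ we have $U^2<2\mu$, that is, $h^2<2\theta(1-h)$. Define $\bar h\in(0,2/3)$ by $\bar h^2=2\theta(1-\bar h)$. Then $h<\bar h$, and
\[
E\ge2-2\bar h-\theta=\frac{(2-3\bar h)(2-\bar h)}{2(1-\bar h)},\qquad
\frac{d\theta}\theta=\frac{2-\bar h}{\bar h(1-\bar h)}\,d\bar h .
\]
We use this lower bound on $E$ for $\bar h\le11/18$, and $E\ge0.33$ for larger $\bar h$. The growth of $\ln\mu$ after $\Pi_1$ is then at most
\[
\frac{1+3k}{1-k}\int\frac hE\,\frac{d\theta}\theta
\le\frac{1.003}{0.999}\left[\int_0^{11/18}\frac{2\,d\bar h}{2-3\bar h}+\frac1{18}\cdot\frac4{0.33}\right]<2.34 .
\]
The first term in the bracket is $\frac23\ln12$. Hence, for all $T<0$,
\begin{equation}\label{mass}
\mu<2k\,e^{2.35}<0.021,\qquad -0.205<U<0 .
\end{equation}
As the dotted time tends to infinity, $\theta\to0$. Therefore $x\to0$ from below.

\medskip\noindent\emph{Step 4: crossing $T=0$.}
The variables $(x,U,\mu)$ satisfy
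\begin{align*}
RD_tx&=1-\xi-\hat kE,\\
RD_tU&=\hat kE\,\Gamma^2/(1-\xi)-(1+k)(1-\xi)\omega,\\
RD_t\mu&=-(1+k)(1-\xi)\omega U .
\end{align*}
This system is closed by (\ref{alg}), $\Gamma^2=1+U^2-2\mu$ and $\Pi=1-kx^2\Gamma^2/(1-\xi)^2$. It is regular at $x=0$, where $RD_tx=1-2\hat k>0$. So the profile crosses $x=0$, and the non-strict form of (\ref{mass}) holds there.

Consider the box
\[
0\le x\le3/2,\qquad -0.27\le U\le0.1,\qquad 0<\mu\le0.035 .
\]
In it we have
\[
0.85\le1-\xi\le1.405,\quad 0.93\le\Gamma^2\le1.073,\quad \Pi>0.99,\quad \theta<0.1,\quad 0<E<3 .
\]
Thus $RD_tx\ge0.99(1-\xi)$, and we may use $x$ as the parameter. Where $U>0$, $\mu$ decreases. Where $U\le0$ we have $\omega\le\mu$, so that
\[
d\mu/dx\le1.02\cdot0.27\,\mu,\qquad dU/dx\ge-1.02\cdot0.035 .
\]
Everywhere $dU/dx<0.005$. Consequently $\mu<0.032$ and $-0.26<U<0.01$, and $\mu$ stays away from zero because $d\ln\mu/dx$ is bounded. The orbit therefore stays in the box until $x=3/2$. At that point
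\[
\frac TP=\frac{x\Gamma}{1-\xi}\ge\frac{1.5\cdot0.964}{1.405}>1 .
\]
This proves (b).
\end{proof}

For $A\ge A_0$, let $z_H<z_+$ be the first value at which $T=P$. The line $z=z_H$ is a light ray from $O$. Along it $\omega$, $U$ and $\Gamma$ are constant, and $U+\Gamma=1/x>0$. If $s$ is an affine parameter, then
\[
{\rm Ric}(\ell,\ell)=\frac{2C_H}{R^2}\Big(\frac{dR}{ds}\Big)^2,\qquad C_H=\frac{(1+k)\omega}{(U+\Gamma)^2}>0 .
\]
The Raychaudhuri equation $d^2R/ds^2=-\frac12R\,{\rm Ric}(\ell,\ell)$ shows that $R^{1+C_H}$ is linear in $s$. So $O$ lies at finite affine distance. Measuring $s$ from it, we get
\begin{equation}\label{strong}
s^2\,{\rm Ric}(\ell,\ell)=\frac{2C_H}{(1+C_H)^2}>0 .
\end{equation}

\section{Instability and stability of homogeneous collapse}

The profile $S_{A_0}$ is not close to the Friedmann solution, and cutting it off could create a shock in the past of the emerging ray. We avoid this by changing the amplitude slowly with the scale. The result is a single solution that is Friedmann in the infinite past and equals $S_{A_0}$ near $O$. Its early slices, once rescaled, supply the data of Theorem 1.

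\begin{proof}[Proof of Theorem 1]
Fix $V_b>R_b$ and put $\kappa_b=(V_b-c)/(V_b+c)>\kappa_0$. Let $\zeta(A)$ be the value of $z$ at which $S_A$ has $V=V_b$. By the Proposition, $\zeta$ is smooth on $[0,A_0]$.

Choose a smooth function $A(v)$ with values in $[0,A_0]$ such that
\[
A=A_0\ \text{ for }v\le1,\qquad A=0\ \text{ for large }v,\qquad |vA'(v)|\le\epsilon .
\]
Solve (\ref{int}) with $\tau_0=\infty$ and $\delta<\min\zeta$.

\medskip\noindent\emph{Existence.}
For any $v_*$ we have $|A(v)-A(v_*)|\le\epsilon|\ln(v/v_*)|\le\epsilon\varpi$. By (\ref{lip}), the solution is within $C\epsilon$ of $S_{A(v_*)}$ on the base of the triangle whose apex is $v=v_*$, $z=\zeta(A(v_*))$. These profiles form a compact family. So for one sufficiently small $\epsilon$, Lemma 2 extends the solution to all these triangles. It then exists on
\[
\mathcal D=\{0<z\le\zeta(A(v))\},
\]
and at each point it is within $C\epsilon$ of $S_{A(v)}$.

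As $v_*\to\infty$ we have $\sup|A|/\varpi\to0$. The same argument then shows that the solution tends to $S_0$ as $v\to\infty$, uniformly in $z\le\zeta(0)$. For $v\le1$ it is exactly $S_{A_0}$, and there we extend it to $z\le z_+$.

\medskip\noindent\emph{The causal past of the emerging ray.}
Take an event $O'$ on $z=z_H$, and follow the ingoing light ray through it to the past. In $S_{A_0}$ we have $\kappa\ge\kappa_b$ for $\zeta(A_0)\le z\le z_H$. By (\ref{rays}), the ray enters $\mathcal D$ before $v=1$, provided $v(O')$ is small enough.

The outer boundary of $\mathcal D$ has $|d\ln z/d\ln v|\le C\epsilon$, while $\kappa\ge\kappa_b-C\epsilon$ on it. For small $\epsilon$, (\ref{rays}) shows that the ray cannot leave $\mathcal D$ again. Since $\kappa/z\to1$ as $v\to\infty$, it also shows that $z\to\kappa_0$ along the ray.

The causal past of $O'$ is bounded by this ray, the segment $OO'$ and the centre. It therefore lies in the region where we have a regular solution.

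\medskip\noindent\emph{The data.}
Take the slice orthogonal to the flow through $(\tau,v)=(\lambda,0)$. Rescale $(\tau,v)$ by $\lambda^{-1}$ and lengths by $\lambda^{-\nu}$. This is a symmetry of the equations, and it preserves the Friedmann interior.

As $\lambda\to\infty$, the rescaled $(\Phi,\Psi)$ converge uniformly to $S_0$ on $\{z\le\zeta(0),\ \tau\ge\tau_1\}$, for any $\tau_1>0$. Where the unscaled $v$ is large, this was shown above. Where it is bounded, $z=O(1/\lambda)$ and Lemma 1 applies.

The rescaled slices therefore tend to $\eta=-1$. For large $\lambda$ they extend to $R=R_b$, and they meet the ingoing ray through $O'$ at a radius tending to $1<R_b$. Let $(\rho_j,U_j)$ be their data, for a sequence $\lambda_j\to\infty$. Part (iii) follows from the preceding paragraphs, the Proposition and (\ref{strong}).

\medskip\noindent\emph{Regularity.}
Let $\mathcal S=v\partial_v+\tau\partial_\tau$. Rescaling the solution amounts to replacing $A(v)$ by $A(\lambda v)$, and all the derivatives $(v\partial_v)^nA$ are bounded. By Lemma 1, $|\mathcal S^n(\Phi,\Psi)|_z$ is bounded on $z\le\delta$ for each $n\ge1$. The linear equations for these derivatives extend the bounds over the triangles, and hence to $\mathcal D$.

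Equations (\ref{sys}) give the derivatives transverse to $\mathcal S$. So the solution is smooth for $v>0$, with scale-invariant bounds on all derivatives where $z$ is bounded away from zero. They also give
\[
|\partial_v(\Phi,\Psi)|+|\partial_\tau(\Phi,\Psi)|\le Cz^{\gamma-1}/\tau .
\]
Along the slices $dR/dv=2ca\Gamma$, which is bounded above and away from zero. Integrating the last estimate shows that
\[
U_j'=K\qquad\text{and}\qquad \rho_j'=-\frac{(1+k)\rho J}{k\Gamma}
\]
are bounded in $C^\gamma$ as functions of $R$. They also converge uniformly to their Friedmann values. Interpolation now gives (ii), and (i) holds by construction.
\end{proof}

\begin{proof}[Proof of Theorem 2]
By finite speed of propagation the solution is Friedmann inside the past sound cone. It also exists locally around the initial sphere $R=c$. Normalize $u$ by its Friedmann values on $v=0$, so that $\tau=1$ is the outgoing sound cone from that sphere. Normalize $v$ by imposing $y_2=0$ on $\tau=1$. This is possible for small $v$, because $w$ is continuous and vanishes at $v=0$.

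On the initial slice $R-c=2cv(1+o(1))$, and the bracket in the definition of $B$ equals $Q_++q$. Between the slice and $\tau=1$, equation (\ref{null2}) changes $Q_+$ by only $O(v)$. As $\gamma<1$, the function $A(v)=v^{-\gamma}y_1|_{\tau=1}$ has the limit
\[
A_*=(2c)^\gamma B\qquad\text{as }v\to0 .
\]
For small $v$ and $z\le\delta$, the solution is thus the one given by Lemma 1 with $\tau_0=1$.

The profile $S_{A_*}$ solves the same integral equations up to errors. One error is $(A(v)-A_*)z^\gamma$. The others are the integrals over $\tau'>1$, which are $O(z^\gamma v^{1-\gamma})$ because $g_i=O(z)$. By the contraction estimate, the distance between the two solutions on $v\le v_1$ tends to zero with $v_1$. Now let $z_1$ be any value in the range of $S_{A_*}$. Lemma 2 shows that the solution exists on $z\le z_1$, $\tau\le1$ for small $v$, and that it tends uniformly to $S_{A_*}$ there as $v\to0$.

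For (a), take $z_1=\kappa_0$. There $S_0$ has $U+\Gamma=1-q<0$. The light cone that leaves the centre at $\eta=-\epsilon$ crosses $v=0$ at $\tau=\epsilon/(1+c)$. After that it has $d\tau/dv=\kappa_0(1+o(1))$. It reaches $z=\kappa_0$ at $v=O(\epsilon)$, with $R=O(\epsilon^\nu)$ all along the way. For small $\epsilon$ its expansion is negative at that point. By the Raychaudhuri equation, $R$ then decreases for as long as the cone exists. Hence $O$ is covered.

For data in $C^\alpha$ with $q<\alpha<2$, the bracket is $O((R-c)^{\alpha-1})$, so $B=0$. Smoother data are included in this case.

For (b), put $B_0=(2c)^{-\gamma}A_0$ and $z_1=z_+$. If $v_1$ is small, then $\kappa\kappa_0>1$ on $z=z_+$, and $2m/R<0.08$ on $z\le z_+$, for all $v\le v_1$. By (\ref{rays}) no outgoing ray can cross $z=z_+$ outwards. Each late ray from the centre therefore reaches $v=v_1$ untrapped, with $v_1/z_+\le\tau\le1$. There $R$ has a fixed positive lower bound.
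\end{proof}

\begin{proof}[Proof of the Corollary]
Choose units so that $U=-qR$ in the core. Label the shells by their initial radius $r$. Let $t$ be the comoving time with lapse $(\rho/\rho_F(t))^{-\hat k}$, where $\rho_F(t)$ is the Friedmann density at proper time $t$ and the crunch is at $t=0$.

For $k=0$ the solution is a marginally bound dust cloud. It is smooth for $t<0$, since the mean density does not increase outwards. Fix $t_1<0$ so that the past light cone of $O$ lies in $r<R_s/4$ at time $t_1$. The causal past of the ball $\{t=t_1,\ r\le R_s/2\}$, back to the data, is compact.

In $r\ge R_s/4$, evolve $R,U,\Gamma,\rho,\psi$ along $D_t$, and evolve $Q_\pm$ by (\ref{null2}). This is a diagonal hyperbolic system with speeds $0$ and $\pm ce^{\sigma-\psi}$. Its coefficients are smooth in $c$ up to $c=0$, because
\[
G_2/c=2c\,\Gamma(K-H)/R+\tfrac12(Q_+-Q_-)[(k-1)K+2kH].
\]
Continuous dependence therefore applies for small $k$ and for smooth data close to the given ones. The solution exists, and is close to the dust solution, on a neighbourhood of the part $r\ge R_s/2$ of that compact set. Sound travels only a distance $O(c)$ in $r$ up to time $t_1$.

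Fix such a $k$. Use the data of Theorem 1, with $R_b$ large, in $R\le3R_s/4$. Join them to the given data by a fixed cutoff in $3R_s/4\le R\le R_s$. By Theorem 1(ii), the new data converge in $C^\alpha$, and they converge smoothly in $R\ge R_s/4$.

For large $j$, the causal past of $O'$ lies in $r<R_s/2$ at time $t_1$. In $r\le R_s/2$ up to that time, and in the remaining past of $O'$, the solution is the one of Theorem 1, since sound from the cutoff does not reach these regions. The rest of the past of $O'$ is regular by the preceding paragraph.
\end{proof}

\section{Future perspectives}

We have shown that the instability of homogeneous collapse does not need a stress adjusted during the evolution. It occurs for an isotropic fluid with a fixed causal equation of state, under arbitrarily small changes of the initial data. The following limitations and questions remain.

1. Our data are not smooth at one sphere. Theorem 2 shows that this is unavoidable if the interior of the sound cone is left unchanged. We have proved nothing about smooth perturbations inside that cone. The numerical results of Harada \& Maeda (2001) suggest that these may also lead to naked singularities when $k$ is small.

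2. The visibility obtained here is local. The perturbed solutions converge to the homogeneous one at all fixed earlier times, so earlier light cones from the centre still become trapped. The point $O$ therefore lies inside the black hole, and weak cosmic censorship is not contradicted.

3. The bound $k\le10^{-3}$ comes from the estimates in Steps 3 and 4, and we have not tried to optimize it. It would be of interest to find the largest $k$ for which some $S_A$ is naked, and the critical value of $B$ for each smaller $k$.

4. All our arguments use spherical symmetry. Whether a similar threshold on the sound cone governs non-spherical perturbations is open.

\section*{References}
\begin{flushleft}\small
Christodoulou D., 1984, Commun. Math. Phys., 93, 171\\
Clarke C. J. S., Kr\'olak A., 1985, J. Geom. Phys., 2, 127\\
Coron J.-M., Tr\'elat E., 2004, SIAM J. Control Optim., 43, 549\\
Courant R., Lax P., 1949, Commun. Pure Appl. Math., 2, 255\\
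Datt B., 1938, Z. Phys., 108, 314\\
Eardley D. M., Smarr L., 1979, Phys. Rev. D, 19, 2239\\
Guo Y., Had\v zi\'c M., Jang J., 2023, Ann. PDE, 9, 4\\
Harada T., 2001, Class. Quantum Grav., 18, 4549\\
Harada T., Maeda H., 2001, Phys. Rev. D, 63, 084022\\
Hartman P., Wintner A., 1952, Amer. J. Math., 74, 834\\
Joshi P. S., 2011, Bull. Astr. Soc. India, 39, 1 (arXiv:1104.3741)\\
Joshi P. S., Malafarina D., 2011, Phys. Rev. D, 83, 024009\\
Joshi P. S., Malafarina D., 2013, Gen. Relativ. Gravit., 45, 305\\
Li J., Li T., Zhu X.-P., 2026, arXiv:2609.23357\\
Misner C. W., Sharp D. H., 1964, Phys. Rev., 136, B571\\
Oppenheimer J. R., Snyder H., 1939, Phys. Rev., 56, 455\\
Ori A., Piran T., 1990, Phys. Rev. D, 42, 1068\\
Penrose R., 1969, Riv. Nuovo Cimento, 1, 252\\
Satin S., Malafarina D., Joshi P. S., 2016, Int. J. Mod. Phys. D, 25, 1650023 (arXiv:1409.0505)\\
Singh J., 2024, arXiv:2402.00062\\
Singh J., Zheng W., 2026, arXiv:2605.16095\\
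Smith M., 2026, arXiv:2611.22970\\
Whitworth A., Summers D., 1985, MNRAS, 214, 1
\end{flushleft}

\end{document}
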